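\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\m}{\mathfrak m}
\newcommand{\K}{\mathbb K}
\newcommand{\Sym}{\mathsf S}
\newcommand{\Ten}{\mathsf T}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\KS}{\mathsf{KS}}
\newcommand{\B}{\mathsf B}
\newcommand{\E}{\mathsf E}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\half}{\tfrac12}

\begin{document}

\title[Embedding tensors in exponential coordinates]{The controlling
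$L_\infty$-algebra and homotopy of embedding tensors in exponential
coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the two principal theorems of Sheng,
Tang and Zhu on embedding tensors. First we construct the $L_\infty$-algebra
controlling Lie-Leibniz triples. Then we construct the functor from homotopy
embedding tensors, through Leibniz$_\infty$-algebras, to $L_\infty$-algebras.
In each case one exponential change of coordinates makes all the generalized
Jacobi identities evident. Voronov's theorem on higher derived brackets,
cofree coZinbiel coalgebras, enveloping algebras and the
Poincar\'e-Birkhoff-Witt theorem are not needed, and the structures obtained
are exactly the original ones.
\end{abstract}

\subjclass[2020]{17A32, 17B55, 17B70}
\keywords{embedding tensor, Lie-Leibniz triple, $L_\infty$-algebra,
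Leibniz$_\infty$-algebra, derived bracket}

\maketitle
\tableofcontents

\section{Introduction}

Let a Lie algebra $\g$ act on a vector space $V$ by $\rho$. A linear map
$T:V\to\g$ is an \emph{embedding tensor} if
\begin{equation}\label{eq:ET}
[Tu,Tv]_\g=T(\rho(Tu)v),\qquad\forall u,v\in V,
\end{equation}
and $(\g,V,T)$ is then a \emph{Lie-Leibniz triple}. Such maps generate the
tensor hierarchies of gauged supergravity. Kotov and Strobl \cite{KS}
explained this by passing from $T$ to a Leibniz algebra, and from there to an
$L_\infty$-algebra. Sheng, Tang and Zhu \cite{STZ} developed the deformation
and homotopy theory of embedding tensors. Their two principal results,
numbered as in the arXiv version, are the following.
\begin{enumerate}
\item Lie-Leibniz triples are the Maurer-Cartan elements of an explicit
$L_\infty$-algebra \cite[Proposition 4.8, Theorem 4.9]{STZ}. When the Lie
algebra and its action are fixed, a graded Lie algebra suffices
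\cite[Theorem 3.4]{STZ}.
\item A homotopy embedding tensor makes $V$ a Leibniz$_\infty$-algebra, and a
Leibniz$_\infty$-structure on $V$ makes the free graded Lie algebra $\Lie(V)$
an $L_\infty$-algebra. Both steps are functors
\cite[Theorems 6.7 and 6.21]{STZ}.
\end{enumerate}
The substance of both statements is that certain brackets satisfy the
generalized Jacobi identities. For (1), this is imported from Voronov's theorem
on higher derived brackets \cite{Vo1,Vo2}, which was proved by computing the
Jacobiators case by case, and again by Bandiera \cite{Ba1} by homotopy
transfer. For (2), one takes the codifferential on a cofree coZinbiel coalgebra
\cite{AP}, symmetrizes the coproduct, identifies the result with an enveloping
algebra, and applies the graded Poincar\'e-Birkhoff-Witt theorem. The later
account of Caseiro and Nunes da Costa \cite{CN} relies on the same coalgebra
isomorphism.

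We prove both results in full, as Theorems \ref{thm:control} and
\ref{thm:KS}, from one observation. The generalized Jacobi identities say that
the maps $\tau_\ep(x)=x+\ep\sum_n\frac1{n!}l_n(x,\dots,x)$, with $\ep$ an odd
parameter, satisfy $\tau_\ep\tau_\eta=\tau_{\ep+\eta}$. This law may be checked
in any coordinates, and in both cases there are coordinates in which it is
obvious.
\begin{itemize}
\item In (1) a point is a pair $(Q,\Theta)$. Split $e^{[\cdot,\Theta]}Q=B+C$,
with $C$ the component in the abelian subalgebra. Then $\tau_\ep$ becomes
$(B,C,\Theta)\mapsto(B+\half\ep[B,B],\,C,\,\Theta+\ep C)$.
\item In (2) a point is a Lie element $x$. In the coordinate $e^x$, the map
$\tau_\ep$ is the linear map $1+\ep d$, where $d$ is the bar differential.
Morphisms are linear in this coordinate too.
\end{itemize}
Each argument takes one paragraph. Beyond the standard definitions of
$L_\infty$-algebras and their morphisms and representations, we prove everything
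that is used. This includes the Jacobi identity for the Balavoine bracket and
the properties of the bar construction, which follow from a single lemma on
substitutions.

Several of the ideas have earlier sources. The description of
$L_\infty$-algebras by odd vector fields is standard \cite{Ko}. Markl \cite{Ma}
showed that the Koszul and B\"orjeson braces are pullbacks of a linear vector
field, and $\log\circ F\circ\exp$ is the cumulant construction; see \cite{Ba2}.
Our proof of (2) applies these devices to the tensor algebra and restricts them
to Lie elements. As for (1), the projection $Pe^{[\cdot,\Theta]}$ is used by
Fr\'egier and Zambon \cite{FZ}. It is known that Voronov's $L_\infty$-algebra is
quasi-isomorphic to the shift of $\ker P$ \cite{Vo2,Ba1}, and the complementary
component $B$ occurs, for fixed $Q$, as a morphism in \cite{Ba1}. What we add is
that $(B,C,\Theta)$ are coordinates in which the structure is a direct product,
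so that its existence needs no further proof. The passage from homotopy
embedding tensors to Leibniz$_\infty$-algebras was already a short conjugation
argument in \cite{STZ}, and we keep it. We do not revisit the cohomological
applications or the $A_\infty$-algebras of \cite{STZ}.

\medskip\noindent
{\bf Conventions.} The field $\K$ has characteristic zero. Graded means
$\mathbb Z$-graded, with no finiteness assumption, and $\Hom$ is the direct sum
of the spaces of homogeneous maps. We write $\Ten$, $\Sym$ for the tensor and
symmetric algebras, and $\bar\Ten$, $\bar\Sym$ for their augmentation ideals. The
symbol $\pm$ always denotes the Koszul sign. As in \cite{STZ}, the brackets of
an $L_\infty$-algebra are graded symmetric of degree $1$, and $s^{-1}$ lowers
degrees by $1$.

\section{Odd flows and substitutions}

In this section we rewrite the definitions of $L_\infty$-algebras and
Leibniz$_\infty$-algebras in terms of maps that can be composed. The statements
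are known \cite{AP,Bal,Ko}.

\subsection{$L_\infty$-algebras and odd flows}

Let $R=\K\oplus\m$ range over the finite-dimensional graded commutative algebras
with $\m$ a nilpotent ideal. Multilinear maps are extended over $R$ by the Koszul
rule. A {\bf point} of a graded vector space $X$ is an element
$x\in(\m\otimes X)^0$. A {\bf formal map} $\varphi:X\to Y$ of degree $p$ is a
sequence of linear maps $\varphi_n:\Sym^n(X)\to Y$, $n\ge1$, of degree $p$. For a
point $x$ we put
\[
\varphi(x)=\sum_{n\ge1}\frac1{n!}\varphi_n(x,\dots,x),\qquad
\E(x)=\sum_{n\ge0}\frac1{n!}x^{\odot n}\in R\otimes\Sym(X).
\]
These sums are finite. Take $x=\sum t_ix_i$, where the $t_i$ are independent
parameters with $t_i^2=0$ and $|t_i|=-|x_i|$. The coefficient of $t_1\cdots t_n$
in $\E(x)$ is $x_1\odot\dots\odot x_n$, up to sign. Hence a linear map on
$\Sym(X)$ is determined by its values on the elements $\E(x)$. Likewise a formal
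map is determined by its values on points, and it lands in a given subspace if
these values do. By symmetrization, any series $\sum_{n\geq 1}\psi_n(x,\dots,x)$
of $\K$-multilinear maps of degree $p$ defines a formal map.

To formal maps $l:X\to X$ of degree $1$ and $\varphi:X\to Y$ of degree $0$ one
associates the usual coderivation $\tilde l$ and coalgebra morphism
$\tilde\varphi$ of symmetric coalgebras. On equal arguments their defining
formulas read
\[
\tilde l\,\E(x)=l(x)\odot\E(x),\qquad\tilde\varphi\,\E(x)=\E(\varphi(x)).
\]
Recall \cite{Ko,LM} that $l$ is an {\bf $L_\infty$-structure} if $\tilde l^2=0$;
the $X$-component of this equation is the list of generalized Jacobi identities.
A {\bf morphism} $(X,l)\to(Y,l')$ is a $\varphi$ with
$\tilde\varphi\tilde l=\tilde l'\tilde\varphi$. The second formula above shows
that morphisms compose as maps on points.

Any $\ep\in\m$ of degree $-1$ satisfies $\ep^2=0$. The {\bf flow} of $l$ is the
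family of maps on points $\tau_\ep(x)=x+\ep\,l(x)$.

\begin{lem}\label{lem:flow}
A formal map $l$ of degree $1$ is an $L_\infty$-structure if and only if
$\tau_\ep\tau_\eta=\tau_{\ep+\eta}$ for all $R,\ep,\eta$. A formal map $\varphi$ of
degree $0$ is a morphism if and only if $\varphi\tau_\ep=\tau'_\ep\varphi$ for all
$R,\ep$.
\end{lem}

\begin{proof}
We have $\E(\tau_\ep x)=(1+\ep\tilde l)\E(x)$, and $\E$ is injective. So the two
conditions say that $\ep\eta\,\tilde l^2$, respectively
$\ep(\tilde\varphi\tilde l-\tilde l'\tilde\varphi)$, kills every $\E(x)$. The
factors $\ep$ and $\eta$ can be cancelled, since they may be adjoined freely
to $R$.
\end{proof}

\subsection{Leibniz$_\infty$-algebras and substitutions}

Let $V,W$ be graded vector spaces and $\pr:\Ten(V)\to V$ the projection. For a word
$v_1\cdots v_n\in\Ten(V)$ and $I\subset\{1,\dots,n\}$, let $v_I$ be the subword
indexed by $I$. The coshuffle coproduct
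\[
\triangle(v_1\cdots v_n)=\sum_I\pm\,v_I\otimes v_{I^c}
\]
is the algebra morphism with $\triangle v=v\otimes1+1\otimes v$ for $v\in V$. It is
coassociative. We write $\triangle a=a'\otimes a''$, omitting the sum.

For $f:\bar\Ten(V)\to W$ of degree $0$ and homogeneous $g:\bar\Ten(V)\to V$, define
$\hat f(1)=1$, $D_g(1)=0$ and
\begin{align}
\hat f(v_1\cdots v_n)&=\sum\pm\,f(v_{I_1})\cdots f(v_{I_p}),\label{eq:hat}\\
D_g(v_1\cdots v_n)&=\sum_{I\ne\emptyset}\pm\,v_{I^-}\,g(v_I)\,v_{I^+}.\label{eq:D}
\end{align}
The first sum is over the partitions of $\{1,\dots,n\}$ into nonempty blocks,
listed so that $\max I_1<\dots<\max I_p$. In the second, $I^-$ and $I^+$ consist of
the indices outside $I$ that are smaller, respectively larger, than $\max I$, and
the sign includes that of moving $g$ past $v_{I^-}$. We call
$\hat f:\Ten(V)\to\Ten(W)$ a {\bf substitution}. Since $\pr\hat f=f$, a
substitution is determined by its projection. Similarly $\pr D_g=g$.

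In this notation the definitions of \cite[Section 6.1]{STZ} are as follows.

\begin{defi}
The {\bf Balavoine bracket} on $\Hom(\bar\Ten(V),V)$ is
\[
[f,g]_\B=fD_g-(-1)^{|f||g|}gD_f.
\]
A {\bf Leibniz$_\infty$-structure} on $V$ is an element $\theta$ of degree $1$ with
$\theta D_\theta=0$. A {\bf homomorphism} $(V,\theta)\to(W,\theta')$ is a map
$f:\bar\Ten(V)\to W$ of degree $0$ with $fD_\theta=\theta'\hat f$. The composite of
homomorphisms $f$ and $g$ is $g\hat f$.
\end{defi}

We also use \eqref{eq:hat} for $R$-linear maps $R\otimes\bar\Ten(V)\to R\otimes W$
of degree $0$. If $t\in R$ satisfies $t^2=0$ and $|t|=-|g|$, then
\begin{equation}\label{eq:inf}
\widehat{\pr+tg}=1+tD_g,
\end{equation}
because at most one block can be given to $tg$, and all other blocks must be
singletons.

\begin{lem}\label{lem:sub}
Over any $R$, substitutions satisfy $\triangle\hat f=(\hat f\otimes\hat f)\triangle$,
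and $\hat g\hat f$ is the substitution with projection $g\hat f$.
\end{lem}

\begin{proof}
On a word, both sides of the first identity are the sum over all partitions and
all ways of distributing the blocks between the two tensor factors. Singling out
the block of the last letter shows that $\hat f$ is characterized by $\hat f(1)=1$
and the recursion
\[
\hat f(av)=\hat f(a')\,f(a''v),\qquad a\in\Ten(V),\ v\in V.
\]
By this recursion, the first identity and coassociativity,
\[
\hat g\hat f(av)=\hat g\big(\hat f(a')f(a''v)\big)
=\hat g\hat f(a')\,g\big(\hat f(a'')f(a'''v)\big)
=\hat g\hat f(a')\,(g\hat f)(a''v).
\]
This is the recursion belonging to $g\hat f$.
\end{proof}

\begin{cor}\label{cor:bar}
\begin{itemize}
\item[\rm(i)] $D_{[f,g]_\B}=[D_f,D_g]$. Hence $[\cdot,\cdot]_\B$ is a graded Lie
bracket, and an element $\theta$ of degree $1$ is a Leibniz$_\infty$-structure if
and only if $D_\theta^2=0$.
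\item[\rm(ii)] A homomorphism $f:(V,\theta)\to(W,\theta')$ satisfies
$\hat fD_\theta=D_{\theta'}\hat f$.
\end{itemize}
\end{cor}

\begin{proof}
(i) Take independent square-zero parameters $r,t$ of degrees $-|f|,-|g|$. By
\eqref{eq:inf} and Lemma \ref{lem:sub},
\[
(1+rD_f)(1+tD_g)(1-rD_f)(1-tD_g)=1+tr\,[D_f,D_g]
\]
is a substitution. Its projection is $\pr+tr\,[f,g]_\B$, so it equals
$1+tr\,D_{[f,g]_\B}$. The other claims follow because $f\mapsto D_f$ is injective.

(ii) The substitutions $\hat f(1+\ep D_\theta)$ and $(1+\ep D_{\theta'})\hat f$ have
the same projection.
\end{proof}

\section{The controlling algebras of embedding tensors and Lie-Leibniz triples}

In this section we first show that higher derived brackets decouple in
exponential coordinates. Then we specialize to the Balavoine bracket and read off
the Maurer-Cartan elements.

\subsection{Higher derived brackets in exponential coordinates}

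Let $L$ be a graded Lie algebra which, as a vector space, is the direct sum of a
graded subalgebra $\fk$ and an abelian graded subalgebra $\h$. Let $P$ be the
projection onto $\h$ along $\fk$. For $Q,Q'\in L$ and $\theta_i\in\h$ put
\begin{equation}\label{eq:brackets}
\begin{aligned}
l_2(s^{-1}Q,s^{-1}Q')&=(-1)^{|Q|}s^{-1}[Q,Q'],\\
l_{k+1}(s^{-1}Q,\theta_1,\dots,\theta_k)&=P[\cdots[Q,\theta_1],\dots,\theta_k],
\qquad k\ge0.
\end{aligned}
\end{equation}
The second expression is graded symmetric in the $\theta_i$ since $\h$ is abelian.
Extend these brackets to $s^{-1}L\oplus\h$ by graded symmetry, and by zero on all
other types of arguments. We write $Q^\Theta=e^{[\cdot,\Theta]}Q$.

The next statement is the part of Voronov's theorem \cite{Vo1,Vo2} that is used
in \cite{STZ}.

\begin{pro}\label{pro:derived}
\begin{itemize}
\item[\rm(i)] The brackets \eqref{eq:brackets} make $s^{-1}L\oplus\h$ an
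$L_\infty$-algebra.
\item[\rm(ii)] If $M\in\fk^1$ and $[M,M]=0$, then the brackets
$P[\cdots[M,\theta_1],\dots,\theta_k]$, $k\ge1$, make $\h$ an $L_\infty$-algebra.
\end{itemize}
\end{pro}

\begin{proof}
Write a point $s^{-1}Q+\Theta$ as $(Q,\Theta)$, so that $|Q|=1$ and $|\Theta|=0$.
Summing \eqref{eq:brackets} gives
\begin{equation}\label{eq:field}
l(s^{-1}Q+\Theta)=-\half s^{-1}[Q,Q]+P(Q^\Theta).
\end{equation}
As $\ep$ anticommutes with $s^{-1}$, the flow is
\[
\tau_\ep(Q,\Theta)=\big(Q+\half\ep[Q,Q],\ \Theta+\ep P(Q^\Theta)\big).
\]
We use this formula for all $Q\in(R\otimes L)^1$ and $\Theta\in(\m\otimes\h)^0$. The
map $Q\mapsto Q^\Theta$ is a Lie algebra automorphism, and
$Q^{\Theta+\Theta'}=(Q^\Theta)^{\Theta'}$ because $\h$ is abelian. Put
\[
A=Q^\Theta=B+C,\qquad B\in R\otimes\fk,\quad C\in R\otimes\h.
\]
Then $(B,C,\Theta)$ determines $(Q,\Theta)$. Since $[C,C]=0$, the flow replaces $A$ by
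\[
\big(A+\half\ep[A,A]\big)^{\ep C}=A+\half\ep[A,A]-\ep[A,C]=A+\half\ep[B,B].
\]
Now $[B,B]\in R\otimes\fk$, so in the new coordinates
\[
\tau_\ep(B,C,\Theta)=\big(B+\half\ep[B,B],\ C,\ \Theta+\ep C\big).
\]
Since $[B,[B,B]]=0$, we get $\tau_\ep\tau_\eta=\tau_{\ep+\eta}$, and Lemma
\ref{lem:flow} gives (i). The pairs with $Q=M$ are preserved by $\tau_\ep$, which
acts on them by $\Theta\mapsto\Theta+\ep P(M^\Theta)$. As $PM=0$, this is the flow
of the brackets in (ii).
\end{proof}

\subsection{The Maurer-Cartan elements}\label{sec:MC}

Let $\g$ and $V$ be graded vector spaces. From now on
\[
L=\Hom(\bar\Ten(\g\oplus V),\g\oplus V),\qquad
\fk=\{f\in L\mid f(\bar\Ten(V))\subset V\},\qquad
\h=\Hom(\bar\Ten(V),\g).
\]
Here $L$ carries the Balavoine bracket, and elements of $\h$ are extended by zero
to words containing a letter from $\g$. Clearly $L=\fk\oplus\h$. The space $\fk$ is
a subalgebra because $D_f$ preserves $\Ten(V)$ for $f\in\fk$. The space $\h$ is
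abelian because $\theta D_{\theta'}=0$ for $\theta,\theta'\in\h$.

Given $\mu:\bar\Sym(\g)\to\g$ and $\rho:\Sym(\g)\otimes V\to V$ of the same degree,
define $\mu\boxplus\rho\in L$ to be $\mu$ on words $x_1\cdots x_n$ and $\rho$ on words
$x_1\cdots x_nv$, where $x_i\in\g$ and $v\in V$, and to be zero on all other words.
Let $L'$ be the span of these elements.

\begin{lem}\label{lem:pair}
$L'$ is a subalgebra of $L$. An element $M=\mu\boxplus\rho$ of degree $1$ satisfies
$[M,M]_\B=0$ if and only if $(\g,\mu)$ is an $L_\infty$-algebra and $\rho$ is a
representation of it on $V$.
\end{lem}

\begin{proof}
Let $f=\mu\boxplus\rho$ and $f'=\mu'\boxplus\rho'$. Suppose that a word has a letter
from $V$ before its last position. In a nonzero term of \eqref{eq:D} for $D_{f'}$,
either this letter is left alone, or it ends $v_I$ and $f'(v_I)\in V$ takes its
place. So $fD_{f'}$ kills the word. On the remaining words,
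\begin{align*}
fD_{f'}(x_1\cdots x_n)&=\sum_{I\ne\emptyset}\pm\,\mu(\mu'(x_I),x_{I^c}),\\
fD_{f'}(x_1\cdots x_nv)&=\sum_{I\ne\emptyset}\pm\,\rho(\mu'(x_I),x_{I^c};v)
+\sum_I\pm\,\rho(x_{I^c};\rho'(x_I;v)).
\end{align*}
Both expressions are graded symmetric in the $x_i$, so $fD_{f'}\in L'$. For
$f=f'=M$, their vanishing is the definition of an $L_\infty$-algebra and of a
representation, respectively.
\end{proof}

Now let $\g$ and $V$ be ordinary vector spaces, placed in degree $-1$. Then
$[\cdot,\cdot]_\B$ is the ungraded Balavoine bracket, and for $n\ge0$
\[
(L')^n=\Hom(\wedge^{n+1}\g,\g)\oplus\Hom(\wedge^n\g\otimes V,V),\qquad
\h^n=\Hom(\otimes^{n+1}V,\g).
\]

\begin{thm}\label{thm:control}
Let $\g$ and $V$ be vector spaces.
\begin{itemize}
\item[\rm(i)] The brackets \eqref{eq:brackets} make $s^{-1}L'\oplus\h$ an
$L_\infty$-algebra. An element $(s^{-1}(\mu\boxplus\rho),T)$ of degree $0$ is a
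Maurer-Cartan element if and only if $((\g,\mu),(V;\rho),T)$ is a Lie-Leibniz
triple.
\item[\rm(ii)] Fix a Lie bracket $\mu$ and a representation $\rho$. Then
$\oplus_{m\ge1}\Hom(\otimes^mV,\g)$, graded by $m$, is a graded Lie algebra under
\[
[\![\theta,\phi]\!]=(-1)^{m-1}[[\mu\boxplus\rho,\theta]_\B,\phi]_\B,\qquad
\theta\in\Hom(\otimes^mV,\g).
\]
Its Maurer-Cartan elements are the embedding tensors.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{lem:pair}, $s^{-1}L'\oplus\h$ is closed under the brackets of
Proposition \ref{pro:derived}(i), so it is an $L_\infty$-algebra. Grade $L$ by a
weight: the number of outputs in $\g$ minus the number of inputs from $\g$. Weights
add under the bracket, $\h$ is the part of weight $1$, and $M=\mu\boxplus\rho\in(L')^1$
has weight $-1$. So $P[\cdots[M,\theta_1]_\B,\dots,\theta_k]_\B$ vanishes unless
$k=2$, and then $P$ can be omitted. By \eqref{eq:field}, the Maurer-Cartan equation
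is therefore $[M,M]_\B=0$ together with $[[M,T]_\B,T]_\B=0$. For $u,v\in V$ we have
$D_M(uv)=0$, $D_T(uv)=(Tu)v+u(Tv)$ and $D_T^2(uv)=2(Tu)(Tv)$, whence
\begin{equation}\label{eq:quad}
\half[[M,T]_\B,T]_\B(uv)=\big(\half MD_T^2-TD_MD_T\big)(uv)=\mu(Tu,Tv)-T(\rho(Tu)v).
\end{equation}
With Lemma \ref{lem:pair} and \eqref{eq:ET}, this proves (i).

The same count shows that the $L_\infty$-algebra of Proposition
\ref{pro:derived}(ii) has only the binary bracket $[[M,\theta]_\B,\phi]_\B$. After
raising degrees by one, its symmetry and Jacobi identity are the graded Lie axioms
for $[\![\cdot,\cdot]\!]$. Equation \eqref{eq:quad} identifies the Maurer-Cartan
elements.
\end{proof}

\section{Homotopy embedding tensors and the Kotov-Strobl functor}

In this section we construct the two functors, and then check that the second one
agrees with the functor defined in \cite{STZ}. The spaces $\g$ and $V$ are again
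arbitrary graded vector spaces.

\subsection{From homotopy embedding tensors to Leibniz$_\infty$-algebras}

We keep the notation of Section \ref{sec:MC}. For $\Theta\in\h^0$, the operator
$D_\Theta$ lowers the number of letters from $V$, so $D_\Theta^{n+1}$ kills words of
length at most $n$. No $D_Q$ increases length. By Corollary \ref{cor:bar}(i), the
$k$-th term of the series $Q^\Theta$ corresponds to the operator
$\sum_{i+j=k}(-D_\Theta)^iD_QD_\Theta^j/(i!\,j!)$, which kills these words when
$k>2n$. So $Q^\Theta\in L$ is well defined, and
\begin{equation}\label{eq:conj}
D_{Q^\Theta}=e^{-D_\Theta}D_Q\,e^{D_\Theta}.
\end{equation}

\begin{defi}[\cite{STZ}]
Let $(\g,\mu)$ be an $L_\infty$-algebra, $(V,\rho)$ a representation and
$M=\mu\boxplus\rho$. A {\bf homotopy embedding tensor} is a Maurer-Cartan element of
the $L_\infty$-algebra in Proposition \ref{pro:derived}(ii), that is, an element
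$\Theta\in\h^0$ with $P(M^\Theta)=0$. A {\bf strict homomorphism}
$(\g,V,\Theta)\to(\g',V',\Theta')$ is a pair of linear maps $\phi_\g:\g\to\g'$ and
$\phi_V:V\to V'$ of degree $0$ intertwining all components of $\mu,\rho,\Theta$ with
those of $\mu',\rho',\Theta'$.
\end{defi}

In \cite{STZ} the pair $(\g,V)$ is kept fixed. We allow it to vary.

\begin{pro}\label{pro:S}
If $\Theta$ is a homotopy embedding tensor, then $M^\Theta$ is a
Leibniz$_\infty$-structure on $\g\oplus V$, and it restricts to a
Leibniz$_\infty$-structure $\theta$ on $V$. Setting $S(\Theta)=(V,\theta)$ and
$S(\phi_\g,\phi_V)=\phi_V$ defines a functor.
\end{pro}

\begin{proof}
We have $D_M^2=0$ by Lemma \ref{lem:pair}, so $D_{M^\Theta}^2=0$ by \eqref{eq:conj}.
The equation $P(M^\Theta)=0$ says that $M^\Theta$ maps $\bar\Ten(V)$ to $V$, so the
structure restricts. For a strict homomorphism, \eqref{eq:D} shows that the algebra
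morphism $\Ten(\phi_\g\oplus\phi_V)$ intertwines $D_M$ with $D_{M'}$ and $D_\Theta$
with $D_{\Theta'}$. By \eqref{eq:conj}, $\Ten(\phi_V)$ then intertwines $D_\theta$
with $D_{\theta'}$. Thus $\phi_V$ is a homomorphism with only a linear component.
Identities and composites are clearly preserved.
\end{proof}

\subsection{From Leibniz$_\infty$-algebras to $L_\infty$-algebras}

As in \cite{STZ}, we realize $\Lie(V)$ as the subspace of $\bar\Ten(V)$ generated by
$V$ under graded commutators. The exponential and logarithm series are finite on
nilpotent arguments. They are inverse bijections between the points $x$ of
$\bar\Ten(V)$ and the elements of $1+(\m\otimes\bar\Ten(V))^0$. We need the classical
criterion of Friedrichs and Ree, and recall its proof by Dynkin's operator (compare
\cite{Re}).

\begin{lem}\label{lem:Lie}
A point $x$ of $\bar\Ten(V)$ is a point of $\Lie(V)$ if and only if $e^x$ is
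group-like, that is, $\triangle e^x=e^x\otimes e^x$.
\end{lem}

\begin{proof}
Taking logarithms, the condition says that $x$ is primitive:
$\triangle x=x\otimes1+1\otimes x$. This is linear in $x$, so it suffices to show that
$\Lie(V)$ is the space of primitive elements of $\bar\Ten(V)$. That space contains $V$
and is closed under commutators. Conversely, define $\gamma:\Ten(V)\to\Lie(V)$ by
$\gamma(1)=0$ and $\gamma(v_1\cdots v_n)=[\cdots[v_1,v_2],\dots,v_n]$, and put
$N(a)=a'\gamma(a'')$. Then
\[
N(av)=(-1)^{|a''||v|}a'v\,\gamma(a'')+a'[\gamma(a''),v]+av=N(a)v+av,
\]
so $N$ multiplies words of length $n$ by $n$. The length-$n$ component $y$ of a
primitive element is primitive, and hence $ny=N(y)=\gamma(y)\in\Lie(V)$.
\end{proof}

\begin{thm}\label{thm:K}
For a Leibniz$_\infty$-algebra $(V,\theta)$ with $d=D_\theta$, and for a homomorphism
$f:(V,\theta)\to(W,\theta')$, the formulas
\begin{equation}\label{eq:K}
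x+\ep\,l(x)=\log\big((1+\ep d)e^x\big),\qquad K(f)(x)=\log\hat f(e^x)
\end{equation}
define an $L_\infty$-algebra $K(V,\theta)=(\Lie(V),l)$ and an $L_\infty$-morphism
$K(f)$. This makes $K$ a functor.
\end{thm}

\begin{proof}
A substitution $F$ over $R$ preserves group-like elements, by Lemma \ref{lem:sub}.
So, by Lemma \ref{lem:Lie},
\[
\lambda_F(x)=\log F(e^x)
\]
takes points of $\Lie(V)$ to points of $\Lie(W)$. Evidently
$\lambda_{GF}=\lambda_G\lambda_F$ and $\lambda_{\Id}=\Id$. Expanding the series shows that
$K(f)=\lambda_{\hat f}$ is a formal map of degree $0$, and that $\lambda_{1+\ep d}$ is the
flow of the formal map
\begin{equation}\label{eq:explicit}
l(x)=\sum_{i,j\ge0}\frac{(-1)^{i+j}}{i+j+1}\,(e^x-1)^i\,d(e^x)\,(e^x-1)^j
\end{equation}
of degree $1$. The latter lands in $\Lie(V)$, since $1+\ep d$ is a substitution and
$\ep$ may be adjoined freely. By Corollary \ref{cor:bar}, with $d'=D_{\theta'}$,
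\[
(1+\ep d)(1+\eta d)=1+(\ep+\eta)d,\qquad\hat f\,(1+\ep d)=(1+\ep d')\,\hat f.
\]
Applying $\lambda$ gives the two conditions of Lemma \ref{lem:flow}. Finally,
$K(g\hat f)=\lambda_{\hat g\hat f}=K(g)K(f)$, and $K$ preserves identities.
\end{proof}

\begin{ex}
Formula \eqref{eq:explicit} gives $l_1=d$ and $l_2(x,x)=d(x^2)-d(x)x-xd(x)$. If
$(V,\circ)$ is a Leibniz algebra placed in degree $-1$, then for $u,v\in V$
\[
l_1(uv+vu)=u\circ v+v\circ u,\qquad l_2(u,v)=\half(u\circ v-v\circ u).
\]
These are the first operations of the tensor hierarchy in \cite{KS}.
\end{ex}

It remains to compose the two functors and to compare the result with the original
construction.

\begin{thm}\label{thm:KS}
The composite $\KS=K\circ S$ is a functor from homotopy embedding tensors to
$L_\infty$-algebras. The functors $S$, $K$ and $\KS$ agree with those of
\cite[Theorems 6.7 and 6.21]{STZ} on objects and on morphisms.
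\end{thm}

\begin{proof}
The first claim follows from Proposition \ref{pro:S} and Theorem \ref{thm:K}. The
functor $S$ is given by the same formula as in \cite{STZ}. For $K$, let
$\sigma:\Sym(\Lie(V))\to\Ten(V)$ send $x_1\odot\dots\odot x_n$ to the average, with Koszul
signs, of the products of the $x_i$ in all orders. This is the map denoted
$\Phi^{-1}\circ\Psi$ in \cite{STZ}, where the codifferential and the morphisms are
defined as $\sigma^{-1}d\sigma$ and $\sigma^{-1}\hat f\sigma$. Since $\sigma\E(x)=e^x$,
formulas \eqref{eq:K} give, with $\varphi=K(f)$,
\[
\sigma(1+\ep\tilde l)\E(x)=e^{x+\ep l(x)}=(1+\ep d)\,\sigma\E(x),\qquad
\sigma\tilde\varphi\,\E(x)=e^{\varphi(x)}=\hat f\sigma\E(x).
\]
Hence $\sigma\tilde l=d\sigma$ and $\sigma\tilde\varphi=\hat f\sigma$, as required.
\end{proof}

\end{document}
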